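\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bg}{\bar g}
\newcommand{\hg}{\hat g}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Unique continuation from one point]{Unique continuation from one
point of the conformal infinity for Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an asymptotically hyperbolic Einstein metric is determined
by the behaviour of its Cauchy data at a single point at infinity. The
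order of contact required of the conformal infinities is given by the
divergence of a logarithmic integral. In dimension four this condition
is also necessary.
\end{abstract}

\maketitle

How much of its conformal boundary does one have to observe in order to
recognize an Einstein metric? Biquard \cite{Biq08} and Anderson and
Herzlich \cite{AH} proved that the Cauchy data on an open set suffice.
Their theorem is a basic tool in Anderson's programme \cite{And05} on
Einstein metrics with prescribed conformal infinity; see
\cite{Lor,MWYZ} for recent work on the existence side of that programme,
which is not considered here. We show that one point suffices, and we
determine how closely the data must agree at that point.

Let $n\geq3$, and let $y$ be local coordinates on a manifold $X^n$,
centred at a point $p$. We consider metrics in geodesic gauge,
\begin{equation}\label{eq:gauge}
 g=\frac{dx^2+\gamma_x}{x^2},\qquad \Ric^g=-ng,
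\end{equation}
defined for $x>0$ and $\rho=(x^2+|y|^2)^{1/2}$ small, with a smooth
boundary metric $\gamma$. The family $\gamma_x$ is assumed to have the
Fefferman--Graham expansion \cite{FG}
\begin{equation}\label{eq:FG}
 \gamma_x\sim\gamma+\sum_{0<2j<n}x^{2j}\gamma^{(2j)}
   +x^n\ln x\,G+x^nT+\cdots,
\end{equation}
which may be differentiated term by term. By \cite{CDLS,BH}, an
asymptotically hyperbolic Einstein metric with smooth conformal infinity
can always be put in this form. The tensors $\gamma^{(2j)}$ and $G$ are
universal differential expressions in $\gamma$. The omitted terms are
multiples of $x^j(\ln x)^l$ with $j>n$, whose coefficients are universal
differential expressions in $\gamma$ and $T$. There are no logarithms if
$n$ is odd, and no odd powers of $x$ if $n$ is even. The pair
$(\gamma,T)$ forms the \emph{Cauchy data} of $g$.

Orders of contact will be measured by a smooth, positive, increasing
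function $\omega$ such that, as $t\to+\infty$,
\begin{equation}\label{eq:omega}
 t\omega'\sim\omega,\qquad t^2\omega''=o(\omega),\qquad
 t^3\omega'''=O(\omega).
\end{equation}
The relevant condition on $\omega$ is
\begin{equation}\label{eq:div}
 \int_1^{+\infty}\frac{\omega(t)}{t^2}\,dt=+\infty .
\end{equation}
For instance, it holds for $\omega=ct$ with any $c>0$, and it holds for
$\omega=t/(\ln t)^a$ exactly when $a\leq1$.

\begin{thm}\label{th:1}
Suppose that $\omega$ satisfies \eqref{eq:div}. Let $g_1$ and $g_2$ be
two asymptotically hyperbolic Einstein metrics near $p$, whose Cauchy
data satisfy
\begin{equation}\label{eq:hyp}
 \gamma_1-\gamma_2=O\big(e^{-\omega(1/|y|)}\big),\qquad
 T_1-T_2=O(|y|^l)\quad\text{for every }l .
\end{equation}
Then $g_1$ and $g_2$ are isometric near $p$: there is a homeomorphism
between two neighbourhoods of $p$ in $\{x\geq0\}$ which fixes $p$ and
restricts on $\{x>0\}$ to an isometry from $g_1$ to $g_2$.
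\end{thm}

The data are not assumed to be equal anywhere except at $p$. If the two
metrics are restrictions of complete Einstein metrics, it follows from
interior analyticity \cite{DK} and Myers' extension theorem \cite{Mye}
that the universal covers are globally isometric.

The condition on $\omega$ cannot be relaxed, even if one asks as much of
$T$ as of $\gamma$:

\begin{thm}\label{th:2}
Suppose that the integral in \eqref{eq:div} converges, and let $n=3$.
There is an asymptotically hyperbolic Einstein metric near $p$ which is
not hyperbolic on any open set, although its Cauchy data differ from the
data $(|dy|^2,0)$ of hyperbolic space by $O(e^{-\omega(1/|y|)})$.
\end{thm}

When the conformal infinity is fixed, the undetermined term behaves like
an analytic function, although $\gamma$ is only smooth:

\begin{thm}\label{th:3}
Let $g_1$ and $g_2$ be of the form \eqref{eq:gauge}, with
$\gamma_1=\gamma_2$ on a connected open set $\Omega\subset X$. Suppose
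that $T_1-T_2$ vanishes to infinite order at one point of $\Omega$, or
that it vanishes on a subset of $\Omega$ of Hausdorff dimension greater
than $n-1$. Then $g_1=g_2$ near $\Omega$.
\end{thm}

In particular, the values of $T$ on a set of positive measure determine
the metric among those with the same $\gamma$. Finally, the method
applies to a boundary at finite distance:

\begin{thm}\label{th:4}
Suppose that $\omega$ satisfies \eqref{eq:div}. Consider two Einstein
metrics with the same Einstein constant, smooth up to the boundary $X$
near $p$. If their induced metrics on $X$, and their second fundamental
forms, differ by $O(e^{-\omega(1/|y|)})$, then the two metrics, written
in normal coordinates at $p$, are equal on an interior ball tangent to
the boundary at $p$.
\end{thm}

For harmonic functions this is a classical question. In the plane,
\eqref{eq:div} reflects the integrability of $\ln|F|$ for a nonzero
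bounded holomorphic function $F$. In higher dimensions the problem goes
back to Mergelyan, Landis and Lavrentiev, and Rao \cite{Rao} found the
optimal rate in a ball; see also \cite{MH}. Scalar analogues of Theorem
\ref{th:3} are known for the extension problems of fractional Laplacians
\cite{FF,Rul,GR}. For Einstein metrics, the boundary results of
\cite{Biq08,AH,BH}, which at infinity rest on Mazzeo's estimates
\cite{Maz}, require equality of both data on an open set. Strong unique
continuation at an interior point, for Einstein equations coupled to
other fields, is treated in \cite{WY}.

We take from \cite{Biq08} the idea of coupling an elliptic equation for
the second fundamental form with ordinary differential equations for the
metric and the mean curvature. Two new difficulties arise. First, the
weights must be singular at $p$ alone, and such weights cannot absorb
coefficients of size $1/x$ along the rest of the boundary. We observe
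that the tensor $x^{-1}\partial_x\gamma_x$ satisfies an equation whose
only singular term is scalar. Weinstein's correspondence \cite{Wei} then
turns it into a uniformly elliptic equation in $2n$ variables. This
proves Theorem \ref{th:3}, and under \eqref{eq:hyp} it carries the decay
of $\gamma_1-\gamma_2$ into the interior. Second, the metrics in Theorem
\ref{th:1} need not be equal in the given gauge, since \eqref{eq:hyp} is
unaffected by a diffeomorphism of $X$ sufficiently tangent to the
identity at $p$. We therefore rebuild the gauge from the geodesics ending
at $p$, and conclude by a second Carleman estimate, in which the integral
\eqref{eq:div} plays the role of the large parameter.

Throughout, the positive constants $c$ and $C$ may change from line to
line, and $\Delta=\Tr\nabla^2$. By \eqref{eq:omega}, for large $t$ one
has $\omega(t)=t^{1+o(1)}$ and $\omega(2t)\leq C\omega(t)$, and
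$t^{-1/2}\omega(t)$ increases. A quantity will be called \emph{small} if
it is $O(e^{-c\omega(1/\rho)})$ for some $c>0$. By interpolation, if a
small function has bounded derivatives of all orders, then each of its
derivatives is small. This applies on $X$, on the Euclidean half-ball,
and to derivatives measured in the hyperbolic metric.

\section{The equations}

We denote $\partial_x$ by a prime, and put
\[
 S=-\frac{\gamma_x'}{2x},\qquad h=\Tr^{\gamma_x}S .
\]
By \eqref{eq:FG}, the tensors $\gamma_x$ and $S$ remain bounded under any
number of derivatives $\partial_y$ and $x\partial_x$. The Einstein
equation for \eqref{eq:gauge} (see \cite{FG}) reads
\begin{gather}
 xS'+(2-n)S-h\gamma_x+2x^2S^2-x^2hS+\Ric^{\gamma_x}=0,\label{eq:E1}\\
 \dv S=dh,\qquad h'=x|S|^2 .\label{eq:E2}
\end{gather}
Here all operations refer to $\gamma_x$. The variation formula for the
Ricci tensor and the first equation in \eqref{eq:E2} give
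\[
 (\Ric^{\gamma_x})'=x\big(\Delta S-\nabla^2h+\Rm*S\big),
\]
where $*$ denotes a universal contraction. Moreover
$(h\gamma_x)'=x(|S|^2\gamma_x-2hS)$. Differentiating \eqref{eq:E1} and
dividing by $x$, we obtain for the components of $S$
\begin{equation}\label{eq:S}
 S''+\frac{3-n}{x}S'+\gamma_x^{ij}\partial_i\partial_jS
 =Q\big(x,\partial_y^{\leq2}\gamma_x,\partial_y^{\leq2}h,
          \partial_y^{\leq1}S,xS'\big).
\end{equation}
The function $Q$ is smooth in its arguments, including at $x=0$.

We also need the system of \cite{Biq08} in an invariant form. Suppose
that $\Ric^g=\mu g$ and $|dr|=1$, and let $N=\nabla r$, $A=\nabla^2r$,
$H=\Delta r$. Then
\begin{equation}\label{eq:A}
 \Delta A=\nabla^2H+\Rm*A,\qquad \LL_Ng=2A,\qquad NH=-|A|^2-\mu ,
\end{equation}
where the operations now refer to $g$. The first identity is the
commutation formula for $\Delta\nabla^2r$; its terms in $\nabla\Ric$
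vanish.

\section{Estimates for $\gamma_x$ and $h$}

Assume \eqref{eq:hyp}, and set
\[
 k=\gamma_{1,x}-\gamma_{2,x},\qquad \sigma=S_1-S_2,\qquad \eta=h_1-h_2 .
\]
Let $k_0$ be the sum of the terms which precede $x^n(T_1-T_2)$ in the
expansion of $k$. Its coefficients and their derivatives are
$O(e^{-c\omega(1/|y|)})$, hence small because $|y|\leq\rho$. The same is
true of $\eta|_{x=0}$. Define $v$ by
\begin{equation}\label{eq:v}
 \sigma=-\frac{k_0'}{2x}+x^{n-2}v,\qquad\text{that is,}\qquad
 k=k_0-2\int_0^xs^{n-1}v(s,y)\,ds .
\end{equation}
Then
\[
 v\sim-\tfrac n2(T_1-T_2)+xv_1(y)+\sum_{j\geq2,\;l}x^j(\ln x)^lv_{jl}(y),
\]
and every coefficient vanishes to infinite order at $p$. Therefore
\begin{equation}\label{eq:flat}
 |v|+|\partial v|+x|\partial^2v|=O(\rho^l)\quad\text{for every }l .
\end{equation}

Put
\[
 f=\sum_{|\alpha|\leq2}|\partial_y^\alpha v|,\qquad
 J=x^{2-n}\int_0^xs^{n-1}f(s,y)\,ds .
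\]
Differentiate \eqref{eq:v} in $y$, and then do the same with the integral
of $\eta'=x(|S_1|^2-|S_2|^2)$. This gives
\begin{equation}\label{eq:keta}
 \sum_{|\alpha|\leq2}\big(|\partial_y^\alpha k|+|\partial_y^\alpha\eta|\big)
 \leq Cx^{n-2}J+Ce^{-c\omega(1/\rho)} .
\end{equation}

Now subtract the two equations \eqref{eq:S}. We have
\[
 \Big(\partial_x^2+\frac{3-n}x\partial_x
   +\gamma_{1,x}^{ij}\partial_i\partial_j\Big)(x^{n-2}v)=x^{n-2}L_nv,
\]
where, for an integer $m\geq1$, we write
\[
 L_m=\partial_x^2+\frac{m-1}x\partial_x
       +\gamma_{1,x}^{ij}\partial_i\partial_j .
\]
The arguments of $Q$ are bounded, and so is $\partial_y^2S_2$. Hence
\eqref{eq:keta} yields
\[
 |L_nv|\leq C(|v|+|\partial v|+J)+Cx^{-n}e^{-c\omega(1/\rho)} .
\]
On the other hand, $|L_nv|\leq C/x$ by \eqref{eq:flat}. Since
$\min(x^{-1},x^{-n}E)\leq x^{-5/4}E^{1/(4n-4)}$, we obtain, with $m=n$,
\begin{equation}\label{eq:ineq}
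 |L_mv|\leq C(|v|+|\partial v|+J)+F,
\end{equation}
where $F=Cx^{-5/4}e^{-c\omega(1/\rho)}$. If $\gamma_1=\gamma_2$ near $p$,
then $k_0$ and $\eta|_{x=0}$ vanish, and we may take $F=0$. Finally, for
$x\leq1$, the Cauchy--Schwarz inequality gives, again with $m=n$,
\begin{equation}\label{eq:J}
 x^{m-1}J^2\leq x\int_0^xs^{m-1}f(s,y)^2\,ds .
\end{equation}

\section{Carleman estimate and proof of Theorem \ref{th:3}}

We regard functions of $(x,y)$ as functions of
$(\xi,y)\in\R^m\times\R^n$, by setting $x=|\xi|$. Then $\rho$ is the
distance to the origin, and
\[
 L_m=\Delta_\xi+\gamma_{1,|\xi|}^{ij}\partial_i\partial_j
\]
is uniformly elliptic with Lipschitz coefficients. From now on the
coordinates are chosen so that $\gamma_1(p)=\gamma_2(p)$ is the identity
matrix. In this section, balls and integrals are those of $\R^{m+n}$.

\begin{lem}\label{lem:decay}
Let $v$ be Lipschitz and of class $W^{2,2}$ near $0\in\R^{m+n}$, with
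$\|v\|_{W^{2,2}(B_\delta)}=O(\delta^l)$ for every $l$. Suppose that
\eqref{eq:ineq} and \eqref{eq:J} hold. If
$\int F^2e^{c\omega(1/\rho)}<\infty$ for some $c>0$, then $v$ is small.
If $F=0$, then $v=0$ near the origin.
\end{lem}

\begin{proof}
We use the Carleman estimate of Escauriaza and Vessella \cite{EV}, in the
form given in \cite[Theorem 2.1]{NRT}. It applies to second order
elliptic operators with real Lipschitz leading coefficients and bounded
lower order coefficients. On a fixed ball it provides a function
$w(\rho)$, with $w/\rho$ and $\rho\,\partial_\rho w/w$ bounded above and
below by positive constants, which has the following property. If
$\tau$ is large, $W=w^{2-2\tau}$, and $u\in W^{2,2}$ is supported in the
punctured ball, then
\begin{equation}\label{eq:C1}
 \int\Big(\frac{\tau^3}{\rho^3}|u|^2+\frac\tau\rho|\partial u|^2
   +\frac\rho\tau|\partial^2u|^2\Big)W\leq C\int|L_mu|^2W .
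\end{equation}
The cited statement contains the first two terms. The third follows by
summing the interior $W^{2,2}$ estimate over balls of radius $\rho/\tau$,
on which $W$ varies by a bounded factor. By cutting off near the origin,
\eqref{eq:C1} extends to functions which vanish there as $v$ does.

Since $x\,dx=\rho\,d\rho$ for fixed $y$, and
$\int_\rho^{\rho_1}sW(s)\,ds\leq C\tau^{-1}\rho^2W(\rho)$, inequality
\eqref{eq:J} and Fubini's theorem give
\[
 \int_{B_{\rho_1}}J^2W\leq C\rho_1\int_{B_{\rho_1}}\frac\rho\tau f^2W .
\]
Apply \eqref{eq:C1} to $v$, cut off between $\rho_1$ and $2\rho_1$. If
$\rho_1$ is fixed close enough to $0$ and $\tau$ is large, the first
three terms on the right of \eqref{eq:ineq} are absorbed on $B_{\rho_1}$.
There remains
\begin{equation}\label{eq:abs}
 \int_{B_{\rho_1}}|v|^2W\leq CW(\rho_1)+C\int_{B_{\rho_1}}F^2W .
\end{equation}
When $F=0$, letting $\tau\to\infty$ gives $v=0$ on $B_{\rho_1}$.

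In general, \eqref{eq:abs} implies, for $\delta<\rho_1$ and a fixed
constant $C_1$,
\[
 \int_{B_\delta}|v|^2\leq C\sup_{\rho\leq\rho_1}\,
   (C_1\delta/\rho)^{2\tau-2}e^{-c\omega(1/\rho)} .
\]
Take $2\tau-2=\theta\omega(1/\delta)$. For $\rho\geq eC_1\delta$, the
expression under the supremum is at most $e^{-\theta\omega(1/\delta)}$.
For $\rho\leq eC_1\delta$ we have
\[
 \omega(1/\rho)\geq c(\delta/\rho)^{1/2}\omega(1/\delta),\qquad
 1+\ln(C_1\delta/\rho)\leq C(\delta/\rho)^{1/2},
\]
so the same bound holds if $\theta>0$ is fixed close enough to $0$. Thus
$\int_{B_\delta}|v|^2\leq Ce^{-\theta\omega(1/\delta)}$ as $\delta\to0$.
Since $v$ is Lipschitz, it is small.
\end{proof}

The lemma applies to the function \eqref{eq:v} with $m=n$, by
\eqref{eq:flat} and because $|\xi|^{-5/2}$ is locally integrable on
$\R^n$ for $n\geq3$. Under the hypothesis \eqref{eq:hyp}, we conclude
from \eqref{eq:v} that $k$ is small. By interpolation,
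\begin{equation}\label{eq:small}
 |\nabla^l(g_1-g_2)|_{g_1}\quad\text{is small for every }l .
\end{equation}

Suppose now that $\gamma_1=\gamma_2$ on $\Omega$. The set of points where
$T_1-T_2$ vanishes to infinite order is closed. Near each of these
points, the case $F=0$ of the lemma gives $g_1=g_2$, so the set is also
open. If it is not empty, Theorem \ref{th:3} follows. If it is empty,
every zero of $T_1-T_2$ lies on a hypersurface $\{u=0,\ du\neq0\}$, where
$u$ is a component of some $\partial_y^\alpha(T_1-T_2)$. There are
countably many such hypersurfaces, so the zero set has Hausdorff
dimension at most $n-1$. This completes the proof of Theorem \ref{th:3}.

\section{A second Carleman estimate}
\label{sec:second}

We send $p$ to infinity by the inversion
\[
 Y=(z,\tilde y)=(x,y)/\rho^2,\qquad t=|Y|=1/\rho .
\]
The half-space $\{z>z_0\}$ corresponds to a ball tangent to $\{x=0\}$ at
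$p$. Let $\bg$ be a metric on this ball, bounded in $C^2$ and Euclidean
at $p$. In the coordinates $Y$, the metric $\hg=\rho^{-4}\bg$ satisfies
\begin{equation}\label{eq:AE}
 \partial_Y^j(\hg-|dY|^2)=O(t^{-1-j}),\qquad j=0,1,2 .
\end{equation}
In this section, derivatives, norms and integrals refer to $\hg$. Let
$\ell$ be a function and $N$ a vector field of bounded divergence, of one
of the two types
\begin{equation}\label{eq:N}
 \ell=z,\quad N=z\big(\partial_z+O(t^{-1/2})\big),
 \qquad\text{or}\qquad \ell=t,\quad N=t\partial_t .
\end{equation}
The first will serve for Theorem \ref{th:1}, the second for Theorem
\ref{th:4}.

\begin{lem}\label{lem:PL}
Assume \eqref{eq:div}. Let $\sigma$ and $U$ be smooth vector-valued
functions on $\{z>z_0\}$ such that
\begin{equation}\label{eq:sys}
\begin{split}
 \ell^2|\Delta\sigma|&\leq C\big(|U|+|\sigma|+\ell|\nabla\sigma|\big),\\
 |NU|&\leq C\big(|U|+|\sigma|+\ell|\nabla\sigma|
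                 +\ell^2|\nabla^2\sigma|\big).
\end{split}
\end{equation}
If $U$, $\sigma$, $\nabla\sigma$ and $\nabla^2\sigma$ are small, then
$U=0$ on the set $\{z>(100z+t)^{7/8}+t_1\}$, for some $t_1$.
\end{lem}

\begin{proof}
Replacing $\omega$ by a positive multiple, we may assume that the four
quantities are $O(e^{-2\omega(t)})$.

\emph{The weight.} Let
\[
 \psi=z-(100z+t)^{7/8}-t_0,\qquad D=\{\psi>0\}.
\]
On $D$ we have $z>t_0$, $z>t^{7/8}$ and $\psi<t$. Choose a smooth
function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1/2]$
and to $0$ on $[1,\infty)$. For $R>t_0$ define
\[
 M(t)=\epsilon\int_t^\infty\chi(s/R)\frac{\omega(s)}{s^2}\,ds,\qquad
 \varphi=\omega(t)+M(t)\psi .
\]
We first fix $\epsilon>0$ close to $0$, then take $t_0$ large. All
constants are independent of $R$, and $o(1)$ refers to $t_0\to\infty$,
uniformly in $R$. Put
\[
 a=\frac{\omega(t)}t,\qquad \lambda=|\nabla\varphi|,\qquad
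 \nu=\frac{\nabla\varphi}{\lambda},\qquad \kappa=\frac at+Mt^{-9/8}.
\]
The derivatives of $M$ of order $j=1,2,3$ are $O(\epsilon at^{-j})$.
Hence
\begin{equation}\label{eq:dphi}
 d\varphi=b\,dt+M\,d\psi,\qquad a/2\leq b\leq2a,\qquad
 d\psi=dz+O(t^{-1/8}).
\end{equation}
As $\partial_zt\geq0$, the function $\lambda$ is comparable to $a+M$.
Using \eqref{eq:omega} and \eqref{eq:AE}, we find on $D$
\begin{equation}\label{eq:sizes}
 |\nabla^2\varphi|+t|\nabla^3\varphi|+t|\nabla\kappa|\leq C\kappa,\qquad
 \kappa\leq C\lambda/t,\qquad \lambda t\geq c\omega .
\end{equation}

We claim that, for a constant $c_0>0$ and every unit vector $e\perp\nu$,
\begin{equation}\label{eq:convex}
 \nabla^2\varphi(\nu,\nu)+\nabla^2\varphi(e,e)\geq2c_0\kappa .
\end{equation}
By \eqref{eq:AE}, we may compute in the Euclidean metric, at the cost of
an error $o(\kappa)$. We have
\[
 \nabla^2\varphi=\frac at\big(|dY|^2-dt^2+o(1)+O(\epsilon)\big)
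   +M\nabla^2\psi .
\]
The trace of the first term on any $2$-plane is at least $a/(2t)$. If
$M\leq10a$, the second term is $o(a/t)$, which proves the claim. If
$M\geq10a$, then $dz(\nu)\geq2/3$ by \eqref{eq:dphi}. Writing $B=100z+t$,
we have $dB(\nu)\geq50$, $B\leq101t$, and
\[
 \nabla^2\psi=\tfrac78B^{-9/8}
   \Big(\tfrac18dB^2-\frac Bt\big(|dY|^2-dt^2\big)\Big).
\]
Since $50^2/8>202$, the trace of $\nabla^2\psi$ on the plane spanned by
$\nu$ and $e$ is at least $ct^{-9/8}$. This proves \eqref{eq:convex}.

On $D$ we also have $t\partial_t\psi=z-\frac78B^{7/8}\geq z/8$. Thus
\eqref{eq:dphi} shows that $\partial_z\varphi$ and $\partial_t\varphi$
are both at least $c\lambda z/t$. As $z/t\geq t^{-1/8}$, in either case
of \eqref{eq:N} we get
\begin{equation}\label{eq:mono}
 N\varphi\geq cq,\qquad\text{where } q=\ell\lambda z/t .
\end{equation}

\emph{The elliptic estimate.} We deduce from \eqref{eq:convex}, by the
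usual commutator argument \cite[Chapter 28]{Hor}, that for $u$ compactly
supported in $D$
\begin{equation}\label{eq:C2}
 \int\kappa\big(\lambda^2|u|^2+|\nabla u|^2
    +\lambda^{-2}|\nabla^2u|^2\big)e^{2\varphi}
 \leq C\int|\Delta u|^2e^{2\varphi}.
\end{equation}
Here are the details, since uniformity in $R$ matters. Set
$f=e^\varphi u$. Then $e^\varphi\Delta u=P_+f+P_-f$, with
\[
 P_+=\Delta+\lambda^2,\qquad P_-=-2\lambda\partial_\nu-\Delta\varphi,
\]
and integration by parts gives
\[
 \int P_+f\,P_-f=\int2\nabla^2\varphi(\nabla f,\nabla f)
   +2\lambda^2\nabla^2\varphi(\nu,\nu)f^2
   +f\langle\nabla\Delta\varphi,\nabla f\rangle .
\]
Let $\beta=\nabla^2\varphi(\nu,\nu)-c_0\kappa$. By \eqref{eq:sizes} we
have $|\beta|+t|\nabla\beta|\leq C\kappa$, and by \eqref{eq:convex}
\begin{multline*}
 \nabla^2\varphi(\nabla f,\nabla f)+\lambda^2\nabla^2\varphi(\nu,\nu)f^2\\
 \geq\tfrac12c_0\kappa\big(|\nabla f|^2+\lambda^2f^2\big)
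   +\beta\big(\lambda^2f^2-|\nabla f|^2\big)-C\kappa(\partial_\nu f)^2 .
\end{multline*}
The last two terms are handled by
\begin{gather*}
 \int\beta\big(\lambda^2f^2-|\nabla f|^2\big)
   =\int\beta fP_+f+f\langle\nabla\beta,\nabla f\rangle,\\
 (\partial_\nu f)^2\leq C\lambda^{-2}\big((P_-f)^2+\kappa^2f^2\big).
\end{gather*}
Now $\kappa/\lambda^2$ and $1/(\lambda t)$ are $o(1)$ by
\eqref{eq:sizes}. So all the error terms, including the one containing
$\nabla\Delta\varphi$, are bounded by
\[
 o(1)\int(P_+f)^2+(P_-f)^2+\kappa\big(|\nabla f|^2+\lambda^2f^2\big).
\]
Expanding $\int(P_+f+P_-f)^2$ gives the first two terms of
\eqref{eq:C2}. The third follows from the interior $W^{2,2}$ estimate on
balls of radius $1/\lambda$.

\emph{The transport estimate.} Both $\dv N$ and $N\ln(q\ell^4)$ are
bounded, while $q\geq c\omega t^{-1/4}$ is large. Integrating the
divergence of $q^{-1}\ell^{-4}|u|^2e^{2\varphi}N$ and using
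\eqref{eq:mono}, we obtain
\begin{equation}\label{eq:C3}
 \int\ell^{-4}|u|^2e^{2\varphi}
   \leq C\int q^{-2}\ell^{-4}|Nu|^2e^{2\varphi}.
\end{equation}

\emph{Conclusion.} Let $\tilde\sigma=(1-\chi(\psi))\sigma$ and
$\tilde U=(1-\chi(\psi))U$. Since $\varphi=\omega$ for $t\geq R$, the
assumed decay allows us to apply \eqref{eq:C2} to $\tilde\sigma$ and
\eqref{eq:C3} to $\tilde U$. Call the two left-hand sides $E_1$ and
$E_2$. The derivatives of the cutoff are supported where $\psi\leq1$.
There $\varphi\leq\omega+M(t_0)$, so they contribute at most
$Ce^{2M(t_0)}$. Moreover, the four quantities
\[
 \kappa\ell^2,\qquad\lambda\ell,\qquad q,\qquad\kappa q^2/\lambda^2
\]
are at least $c\omega t^{-1/2}$, which tends to infinity. Therefore
\eqref{eq:sys} gives
\begin{align*}
 E_1&\leq o(1)E_1+CE_2+Ce^{2M(t_0)},\\
 E_2&\leq o(1)(E_1+E_2)+Ce^{2M(t_0)}.
\end{align*}
Fixing $t_0$ large, we get $E_2\leq Ce^{2M(t_0)}$. On a compact subset
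$K$ of $\{\psi>2\}$ we have $\varphi\geq2M(t_0)-C_K$, so that
\[
 \int_K|U|^2\leq C_Ke^{-2M(t_0)}.
\]
By \eqref{eq:div}, $M(t_0)\to\infty$ as $R\to\infty$. Hence $U=0$ on
$\{\psi>2\}$.
\end{proof}

\section{Proof of Theorem \ref{th:1}}

Take $\bg=dx^2+\gamma_{1,x}$, so that $g_1=z^{-2}\hg$. Cutting off
$\gamma_{j,x}-|dy|^2$ outside a half-ball of sufficiently short radius,
we may assume that $g_1$ and $g_2$ are complete metrics on the whole
half-space, Einstein for large $t$, and $C^2$-close to the hyperbolic
metric $g_0$. All their derivatives are bounded with respect to $g_0$,
and their sectional curvatures lie in $[-2,-1/2]$. By the Morse lemma,
their geodesic rays stay at a uniformly bounded distance from hyperbolic
rays. In particular their visual compactifications are the usual
compactification of the half-space.

\emph{The geodesics ending at $p$.} Let $N$ be the $g_1$-unit vector
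field pointing towards $p$. It is the gradient of a function $r$, the
opposite of a Busemann function. All its covariant derivatives are
bounded. Indeed, $N$ is a limit of gradients of distance functions, and
the successive derivatives of the Riccati equation are uniformly damped
linear equations, because the curvature is pinched negative and has
bounded derivatives.

Let $P$ be a point with $z(P)\geq z_0$, where $z_0$ is large, and let
$P_s$, $s\geq0$, be its trajectory under $N$. It stays at a bounded
distance from the vertical ray issuing from $P$, and
$|d\ln t|_{g_0}\leq1$. Consequently
\begin{equation}\label{eq:ray}
 t(P_s)\geq c\max\big(t(P),e^{s/2}\big).
\end{equation}
For the metric $g_1$, estimate \eqref{eq:AE} gives
\[
 |d\ln z|=1+O(1/t),\qquad \nabla^2\ln z=(d\ln z)^2-g_1+O(1/t).
\]
Thus $u(s)=\frac d{ds}\ln z(P_s)$ satisfies $\dot u=u^2-1+O(1/t(P))$. If
$u(0)<1-C/t(P)$ with $C$ large, then $u$ eventually becomes and remains
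negative. This is impossible, since $z(P_s)\to\infty$. It follows that
$|N-\nabla\ln z|^2=O(1/t)$, so $N$ is of the first type in \eqref{eq:N}.

\emph{The new gauge.} Let $G^j_s$ be the geodesic flow of $g_j$ on the
cotangent bundle, with Hamiltonian $\mathcal H_j=\frac12|\cdot|^2_{g_j}$
and generator $\Xi_j$. Define
\[
 \Psi_s(P)=G^2_{-s}\,G^1_s(dr_P),\qquad\text{so that}\qquad
 \partial_s\Psi_s(P)=dG^2_{-s}\big((\Xi_1-\Xi_2)(dr_{P_s})\big).
\]
On covectors of bounded length, the fields $\Xi_j$ and all their
derivatives are bounded for the Sasaki metric of $g_0$. Hence the
derivatives of the flows, up to any fixed order, are $O(e^{C|s|})$. By
\eqref{eq:small} and \eqref{eq:ray}, $\partial_s\Psi_s$ and its
derivatives in $P$, up to any fixed order, are bounded by
\[
 C\exp\big(Cs-ce^{s/4}-c\omega(t(P))\big).
\]
So $\Psi_s$ converges smoothly on $\{z>z_0\}$ to a map $\Psi$. Let $\Phi$
be its projection to the base. The hyperbolic distance from $\Phi$ to the
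identity is small, and so are all derivatives of their difference. After
increasing $z_0$, the tensor $\tilde g=\Phi^*g_2$ is therefore an
Einstein metric, and $\tilde g-g_1$ is small with all its derivatives.

By construction $\Psi(P_s)=G^2_s\Psi(P)$, so $d\Phi(N)$ is the vector
dual to $\Psi$ for $g_2$. If $\alpha$ is the Liouville form, this says
that $\tilde g(N,\cdot)=\Psi^*\alpha$. Now
$(G^2_{-s})^*\alpha=\alpha-s\,d\mathcal H_2$ and
$\mathcal H_1(dr)=1/2$, whence
\[
 \Psi_s^*\alpha=dr-s\,d\big((\mathcal H_2-\mathcal H_1)(dr_{P_s})\big)
 \longrightarrow dr .
\]
Thus $\tilde g(N,\cdot)=dr$. In other words, $r$ has the same unit
gradient $N$ for the two metrics $g_1$ and $\tilde g$.

\emph{End of the proof.} Both metrics satisfy \eqref{eq:A}. We now let
$k$, $\sigma$ and $\eta$ denote the differences of the metrics, of the
Hessians $A$, and of the functions $H$. Let $U$ be the collection of the
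$\nabla^jk$ and $\nabla^j\eta$ for $j\leq2$, with $\nabla$ the connection
of $g_1$. Subtract the two systems \eqref{eq:A}, differentiate the two
transport equations twice, and take components in the frame
$z\partial_{Y_i}$. All the coefficients which occur are bounded, so we
obtain \eqref{eq:sys} with $\ell=z$. Lemma \ref{lem:PL} shows that
$\Phi^*g_2=g_1$ on an open set containing points with $z$ arbitrarily
large.

Choose such a point $o$, with $z(o)$ large. The map
\[
 \exp^{g_2}_{\Phi(o)}\circ\,d\Phi_o\circ(\exp^{g_1}_o)^{-1}
\]
is a diffeomorphism of the half-space, equal to $\Phi$ near $o$, and it
extends to a homeomorphism of the visual compactifications. It sends the
ray $o_s$ to the ray $\Phi(o_s)$, so it fixes $p$. A narrow cone of
geodesics from $o$ around the ray $o_s$ is a neighbourhood of $p$. This
cone and its image lie in the region where the metrics are Einstein,
hence analytic \cite{DK}. The map is therefore an isometry on the whole
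cone, which proves Theorem \ref{th:1}.

\section{Proof of Theorem \ref{th:2}}

We use the Przanowski--Tod ansatz \cite{Tod} in the following special
case. Let $u(y_1,Z)$ solve the Toda equation
\begin{equation}\label{eq:Toda}
 u_{y_1y_1}+(e^u)_{ZZ}=0,
\end{equation}
and suppose that $V=1-\frac12Zu_Z$ is positive. The form
$V_{y_1}dZ-(Ve^u)_Z\,dy_1$ is closed; let $f$ be its primitive vanishing
at the origin. Then
\begin{equation}\label{eq:PT}
 \bg=V\big(dZ^2+e^u(dy_1^2+dy_2^2)\big)+V^{-1}(dy_3+f\,dy_2)^2
\end{equation}
is a scalar-flat K\"ahler metric \cite{LeB}, and $g=Z^{-2}\bg$ satisfies
$\Ric^g=-3g$. It is known that \eqref{eq:Toda} can be linearized
\cite{War}. The form convenient here is that it says exactly that
$e^{u/2}$ is harmonic for the metric $dZ^2+e^udy_1^2$.

Since the integral in \eqref{eq:div} converges, there is an outer
function $F_0$ on the upper half-plane with boundary modulus
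$\frac12e^{-8\omega(1+|s|)}$. The set $\{s\in\R:|s|\geq|w|\}$ has
harmonic measure $1/2$ at $w$, so
$|F_0(w)|\leq\frac12e^{-4\omega(1+|w|)}$. Put
\[
 F(\zeta)=F_0(i-1/\zeta),\qquad e^{u/2}=1+\Re F .
\]
By Cauchy's estimates, $u$ is smooth on $\{\Im\zeta\geq0\}$, and $u$ and
all its derivatives are $O(e^{-3\omega(1/|\zeta|)})$ at the origin. It is
not identically zero.

On the upper half-disc, solve
\[
 \dv(e^{-u/2}\nabla Z)=0,\qquad Z=\Im\zeta\ \text{ on the boundary}.
\]
The solution is positive inside, and smooth up to the boundary near $0$.
By Hopf's lemma $dZ(0)\neq0$; we rescale $Z$ so that $|dZ(0)|=1$. Define
$y_1$ by $dy_1=-e^{-u/2}{*}dZ$ and $y_1(0)=0$. Then $(y_1,Z)$ are
coordinates near $0$, in which the boundary is $\{Z=0\}$, and
$dZ^2+e^udy_1^2$ is conformal to $|d\zeta|^2$. Therefore $u$ solves
\eqref{eq:Toda}.

The metric \eqref{eq:PT} is smooth up to $Z=0$. Along this boundary, it
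differs from the Euclidean metric by $O(e^{-2\omega(1/|y_1|)})$, together
with all its derivatives. Put $g$ in geodesic gauge, with
$\gamma=\bg|_{Z=0}$. The defining function $x=Ze^w$ is determined by the
non-characteristic equation
\[
 2\langle dZ,dw\rangle_{\bg}+Z|dw|^2_{\bg}=\frac{1-|dZ|^2_{\bg}}Z,\qquad
 w|_{Z=0}=0 .
\]
So the value of $T$ at a boundary point is a smooth function of a finite
jet of $\bg$ at that point, and it vanishes on the Euclidean jet. Since
$|y_1|\leq|y|$, the Cauchy data have the required decay.

Suppose that $g$ is hyperbolic on an open set, hence everywhere by
analyticity. Then $\bg$ is conformally flat and scalar-flat, so its Ricci
tensor is a Codazzi tensor. As $\bg$ is K\"ahler, this tensor is
parallel. It vanishes at the origin, so $\bg$ is flat. The Einstein
equation for $Z^{-2}\bg$ now makes the Hessian of $Z$ a multiple of
$\bg$. The multiple is constant by flatness, and is zero at the origin.
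Hence $V^{-1}=|dZ|^2$ is constant, equal to $1$, and $u_Z=0$. By
\eqref{eq:Toda}, $u$ is affine, and therefore zero. This contradiction
proves Theorem \ref{th:2}.

\section{Proof of Theorem \ref{th:4}}

Write $g_j=dx^2+\gamma_{j,x}$, and use \eqref{eq:A} with $r=x$. Let $k$,
$\sigma=k'/2$ and $\eta$ be the differences of the metrics, of the
tensors $A$, and of the functions $H$. The Einstein equation expresses
$\gamma_x''$ in terms of $\gamma_x'$ and the tangential derivatives of
$\gamma_x$. So all the derivatives of $k$ along $x=0$ are small.

Put $v=\sigma-x\sigma'(0,y)$. Its even extension in $x$ is of class $C^2$
and vanishes to infinite order at $p$. Define $f$ as before, and let
$J=\int_0^xf(s,y)\,ds$. Integrating $k'=2\sigma$ and
$\eta'=|A_2|^2-|A_1|^2$, we bound the tangential derivatives of $k$ and
$\eta$ of order at most two by $CJ+Ce^{-c\omega(1/\rho)}$. The same two
equations bound the derivatives involving $\partial_x$ by
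$C(|\sigma|+|\partial\sigma|+|k|+|\partial_yk|)$. The first equation of
\eqref{eq:A} then gives \eqref{eq:ineq} with $m=1$ and
$F=Ce^{-c\omega(1/\rho)}$, and \eqref{eq:J} holds as well. By Lemma
\ref{lem:decay}, $v$ is small. Hence $g_1-g_2$ is small with all its
derivatives.

Now use $(x,y)$ as linear coordinates on the tangent space at $p$. For
$z_0$ large, both exponential maps are defined on the ball
$\{x>z_0\rho^2\}=\{z>z_0\}$, because a geodesic of length $\rho$ deviates
from a straight line by $O(\rho^2)$. By Gronwall's lemma, the two maps
differ by a quantity which is small with all its derivatives. We pull
back each metric by its own exponential map. The difference remains
small, and $\rho$ has the same unit gradient $\partial_\rho$ for both.

Apply \eqref{eq:A} with $r=\rho$, and take as unknowns
\[
 k=g_1-g_2,\qquad \sigma=\rho(A_1-A_2),\qquad \eta=\rho(H_1-H_2).
\]
Let $U$ be the collection of the $(\rho\partial)^jk$ and
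$(\rho\partial)^j\eta$ for $j\leq2$. The tensors $g_j$ and $\rho A_j$
remain bounded under the operators $\rho\partial$. With $\bg=g_1$ in
Section \ref{sec:second}, the difference of the two systems thus gives
\eqref{eq:sys} for $\ell=t$ and $N=t\partial_t=-\rho\partial_\rho$.

By Lemma \ref{lem:PL}, the metrics agree on an initial segment of every
ray from $p$ into the ball. Along such a ray their components are
expressed by scalar products of Jacobi fields. These are analytic in
$\rho>0$, because the metrics are analytic in the interior. The two
metrics therefore agree on the whole ball, and Theorem \ref{th:4} is
proved.

\begin{thebibliography}{99}

\bibitem{And05} M. T. Anderson, \emph{Geometric aspects of the AdS/CFT
correspondence}, IRMA Lect. Math. Theor. Phys. 8, Eur. Math. Soc., 2005,
1--31.

\bibitem{AH} M. T. Anderson and M. Herzlich, \emph{Unique continuation
results for Ricci curvature and applications}, J. Geom. Phys. 58 (2008),
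179--207; erratum, 60 (2010), 1062--1067.

\bibitem{Biq08} O. Biquard, \emph{Continuation unique \`a partir de
l'infini conforme pour les m\'etriques d'Einstein}, Math. Res. Lett. 15
(2008), 1091--1099.

\bibitem{BH} O. Biquard and M. Herzlich, \emph{Analyse sur un demi-espace
hyperbolique et poly-homog\'en\'eit\'e locale}, arXiv:1002.4106.

\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner,
\emph{Boundary regularity of conformally compact Einstein metrics},
J. Differential Geom. 69 (2005), 111--136.

\bibitem{DK} D. DeTurck and J. Kazdan, \emph{Some regularity theorems in
Riemannian geometry}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981), 249--260.

\bibitem{EV} L. Escauriaza and S. Vessella, \emph{Optimal three cylinder
inequalities for solutions to parabolic equations with Lipschitz leading
coefficients}, Contemp. Math. 333 (2003), 79--87.

\bibitem{FF} M. M. Fall and V. Felli, \emph{Unique continuation property
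and local asymptotics of solutions to fractional elliptic equations},
Comm. Partial Differential Equations 39 (2014), 354--397.

\bibitem{FG} C. Fefferman and C. R. Graham, \emph{The ambient metric},
Ann. of Math. Studies 178, Princeton University Press, 2012.

\bibitem{GR} M.-\'A. Garc\'ia-Ferrero and A. R\"uland, \emph{Strong unique
continuation for the higher order fractional Laplacian}, arXiv:1902.09851.

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial
differential operators IV}, Springer, 1985.

\bibitem{LeB} C. LeBrun, \emph{Explicit self-dual metrics on
$\mathbb{CP}_2\#\cdots\#\mathbb{CP}_2$}, J. Differential Geom. 34 (1991),
223--253.

\bibitem{Lor} J. Loren, \emph{Sharp Yamabe bounds for spherical
three-space forms via four-dimensional Poincar\'e--Einstein compactness},
arXiv:2610.18793.

\bibitem{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, \emph{A
Poincar\'e--Einstein Liouville theorem and the Yamabe invariant of lens
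spaces}, arXiv:2611.08957.

\bibitem{MH} V. G. Maz'ya and V. P. Havin, \emph{The solutions of the
Cauchy problem for the Laplace equation (uniqueness, normality,
approximation)}, Trudy Moskov. Mat. Obshch. 30 (1974), 61--114.

\bibitem{Maz} R. Mazzeo, \emph{Unique continuation at infinity and
embedded eigenvalues for asymptotically hyperbolic manifolds}, Amer. J.
Math. 113 (1991), 25--45.

\bibitem{Mye} S. B. Myers, \emph{Riemannian manifolds in the large}, Duke
Math. J. 1 (1935), 39--49.

\bibitem{NRT} I. Naki\'c, C. Rose and M. Tautenhahn, \emph{A quantitative
Carleman estimate for second order elliptic operators}, arXiv:1502.07575.

\bibitem{Rao} V. Rao, \emph{Uniqueness theorem for harmonic functions},
Math. Notes 3 (1968), 159--162.

\bibitem{Rul} A. R\"uland, \emph{Unique continuation for fractional
Schr\"odinger equations with rough potentials}, Comm. Partial
Differential Equations 40 (2015), 77--114.

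\bibitem{Tod} P. Tod, \emph{A note on Riemannian anti-self-dual Einstein
metrics with symmetry}, arXiv:hep-th/0609071.

\bibitem{War} R. S. Ward, \emph{Einstein--Weyl spaces and $SU(\infty)$
Toda fields}, Classical Quantum Gravity 7 (1990), L95--L98.

\bibitem{Wei} A. Weinstein, \emph{Generalized axially symmetric potential
theory}, Bull. Amer. Math. Soc. 59 (1953), 20--38.

\bibitem{WY} W. W.-Y. Wong and P. Yu, \emph{On strong unique continuation
of coupled Einstein metrics}, arXiv:0904.0465.

\end{thebibliography}

\end{document}
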